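\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[The orbifold theorem for three-dimensional RCD spaces]{A short proof of the orbifold theorem for three-dimensional RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

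\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deng and Pigati that a non-collapsed $\RCD(K,3)$ space without boundary is a topological manifold away from a locally finite set of points, near which it is a cone over $\RP^2$. Their optimal transport analysis of the ramified double cover is replaced by a removable singularity argument for a single subharmonic function. The same method yields their topological stability theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following result of Deng and Pigati \cite[Theorem 1.1]{DP25}.

\begin{Thm}\label{thm:main} (Orbifold structure).
Let $(X,\dd,\HH^3)$ be a non-collapsed $\RCD(K,3)$ space without boundary, and let $\PP$ be the set of points at which some tangent cone has cross-section homeomorphic to $\RP^2$. Then:
\begin{enumerate}
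\item $\PP$ is locally finite;
\item the complement of $\PP$ is a topological $3$-manifold;
\item every point of $\PP$ has a neighborhood homeomorphic to $C(\RP^2)=\R^3/\{\pm1\}$.
\end{enumerate}
In particular, $X$ is a topological orbifold.
\end{Thm}

The orbifold structure had been conjectured by Mondino. For Alexandrov spaces it is a consequence of Perelman's work \cite{P93}, while non-collapsed three-dimensional Ricci limits are manifolds by \cite{S12,ST21}. The case $\PP=\emptyset$ is the manifold recognition theorem of Bru\`e, Pigati and Semola \cite{BPS24}. Like \cite{DP25}, we start from that theorem and from the ramified double cover of Brena, Bru\`e and Pigati \cite{BBP24}, and the task is to treat the points of $\PP$.

The proof in \cite{DP25} shows, through needle decompositions and a blow-up of transport plans, that optimal transport on the cover avoids isolated branch points. It then develops globalization and compactness theorems for a local curvature-dimension condition, and obtains local finiteness by an induction on the density combined with Baire's theorem. It also localizes the proof of the recognition theorem and uses the Green balls constructed in that proof. We need none of these steps, and we use no result of \cite{DP25}. The recognition theorem enters only through its global statement.

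With one more short argument we recover the other main result of that paper, \cite[Theorem 1.3]{DP25}. For manifolds it is due to \cite{BPS24}.

\begin{Thm}\label{thm:stab} (Topological stability).
For all $v,D,\delta>0$ there is $\veps>0$ with the following property. Let $X,Y$ be non-collapsed $\RCD(-2,3)$ spaces without boundary, of diameter at most $D$, whose unit balls have volume at least $v$. Then every $\veps$-GH isometry $X\to Y$ is uniformly $\delta$-close to a homeomorphism.
\end{Thm}

\subsection{Outline of the proof}
Let $\hat X$ be the ramified double cover of a non-orientable $X$, let $F\subset X$ be the branch set, and let $F'$ be the set of accumulation points of $F$. Normalize $K=-2$. If $u$ is a bounded solution of $\Delta u=2u$ on an open subset of $\hat X$, Bochner's inequality shows that
\[
(1+|\nabla u|^2)^{1/3}+u^2
\]
is subharmonic away from the branch points. This function lies in $L^3_\loc$ merely because $u$ has locally finite energy, and in dimension three points are removable for nonnegative subharmonic functions in $L^3$. Hence $|\nabla u|$ is bounded near every isolated branch point. Nothing about the tangent cones there is needed.

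We use this fact twice. First, it shows that $\hat X$ is an $\RCD$ space once $F'=\emptyset$. Second, it gives an $\veps$-regularity lemma. An orientation is a locally constant function on $\hat X$ with values $\pm1$ that is odd under the deck involution. Call a ball almost orientable if it carries an odd function of small energy with modulus close to $1$ on average. If such a ball misses $F'$, the solution $u$ with the same boundary values has no zeros on a smaller ball, and its sign is an orientation.

If $F'\neq\emptyset$, we look near a point of $F'$ of almost maximal density and find a point of $F'$ around which all small balls are almost orientable. Matching signs from one scale to the next then produces an orientation near a branch point, which is absurd. So $\hat X$ is an orientable $\RCD$ space, hence a manifold, and classical $3$-manifold topology identifies the quotient.

Several ideas are borrowed. The plan of applying \cite{BPS24} to $\hat X$, the use of nearest points of $F'$, and the application of Livesay's theorem to nested shells are from \cite{DP25}. Verifying the $\RCD$ condition across a small set by means of gradient bounds is the method of \cite{Ho18,DWWW24,HS25}. Powers of $1+|\nabla u|^2$ and the refined Kato inequality are used for this purpose in \cite{CCH25}. The closest precedent for Section~\ref{sec:main} is the work of Antonelli and Sz\'ekelyhidi \cite{AS26}, who remove in this way singular sets of codimension three from $L^\infty$ Riemannian metrics. The resolvent $(2-\Delta)^{-1}$ is used to check Bochner's inequality in \cite{FS26}. What we add is the application of these ideas to the cover, and the use of almost orientations to control its branch set.

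\section{Preliminaries}

From now on, a \emph{space} is a non-collapsed $\RCD(-2,3)$ space $(X,\dd,\HH^3)$ without boundary, meaning that no tangent cone is a half-space. By scaling, it suffices to prove Theorem~\ref{thm:main} for these. Integrals are taken with respect to $\HH^3$, and $C$ denotes an absolute constant that may change from line to line.

\subsection{Cones and charts}
Fix a distance $d_{GH}$ inducing pointed Gromov--Hausdorff convergence. The rescaling $X_{x,r}:=(X,\dd/r,x)$ depends continuously on $(x,r)$. Let $V(x,r)$ be the ratio of $\HH^3(B_r(x))$ to the volume of a ball of radius $r$ in hyperbolic $3$-space. It is continuous in $x$, and by Bishop--Gromov it increases, as $r\downarrow0$, to the density $\theta(x)\in(0,1]$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item Pointed spaces $(X_i,x_i)$ with $\inf_i\HH^3(B_1(x_i))>0$ subconverge to a pointed space. Whenever spaces converge to a space, the measures converge weakly \cite[Theorem 1.2]{DPG18}, \cite[Theorem 1.6]{BNS22}.

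\item If a space $Y$ is $\RCD(0,3)$ and $t^{-3}\HH^3(B_t(o))$ is constant in $t$, then $(Y,o)$ is the cone over an Alexandrov surface $\Sigma$ of curvature at least $1$, homeomorphic to $\Sp^2$ or $\RP^2$ \cite{DPG16,K15,LS23}. This applies to all tangent cones. For $v>0$, the set $\CC_v$ of such cones with $\theta(o)\ge v$ is compact. By Perelman's stability theorem \cite{K07}, it is the disjoint union of the two compact sets $\CC_v^+$ and $\CC_v^-$ on which $\Sigma\cong\Sp^2$ and $\Sigma\cong\RP^2$, respectively.

\item Let $(Y,o)\in\CC_v$ and $z\ne o$. The tangent cone at $z$ is the product of $\R$ with a two-dimensional cone of angle $2\pi\theta(z)$, and it belongs to $\CC_v^+$. The angle defects of $\Sigma$ have sum at most $4\pi$, so for each $\kappa>0$ the set $\{\theta\le1-\kappa\}\subset Y$ is contained in finitely many rays from $o$.

\item For every $\lambda>0$ there is $\kappa>0$ such that, if $r<\kappa$ and $V(x,100r)>1-\kappa$, then there is an open embedding $\Phi:B_{20r}(x)\to\R^3$ with $\Phi(x)=0$ that changes distances by less than $\lambda r$ and whose image contains $B_{19r}(0)$. This is the Reifenberg theorem \cite[Appendix 1]{CC97}, \cite[Section 3]{KM21}.

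\item The almost regular points of a space $X$ form an open connected topological manifold $A$ whose complement has Hausdorff dimension at most $1$. The length metric of $A$ is the restriction of $\dd$ \cite[Theorem 1.7]{KM21}, \cite[Lemma 2.2]{BBP24}.
\end{enumerate}

The second part of the next theorem is needed only in Section~\ref{sec:stab}.

\begin{Thm}\label{thm:BPS} (\cite[Theorems 1.8, 1.11 and Remark 1.12]{BPS24}).
\begin{enumerate}
\item A space with $\PP=\emptyset$ is a topological $3$-manifold.
\item Let $X_i,X$ be compact spaces that are manifolds, and let $f_i:X_i\to X$ be $\veps_i$-GH isometries with $\veps_i\to0$. Then, for large $i$, $f_i$ is uniformly $o(1)$-close to a homeomorphism.
\end{enumerate}
\end{Thm}

\subsection{Ramified double cover}
A space is \emph{orientable} if $A$ is. Equivalently, some open subset with $\HH^2$-null complement is an orientable manifold \cite[Proposition 1.7]{BBP24}. A space that is a limit of orientable spaces is orientable \cite[Theorem 1.16]{BBP24}, and a cone over $\RP^2$ is not. By Theorem~\ref{thm:BPS}, therefore,
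\begin{equation}\label{eq:or}
\text{an orientable space has $\PP=\emptyset$ and is a manifold.}
\end{equation}

Until the proof of Theorem~\ref{thm:main}, we assume that $X$ is not orientable. Let $\hat A$ be the orientation double cover of $A$, with the lifted length metric, and let $(\hat X,\hat\dd)$ be its completion. By \cite[Theorem 3.1 and Remark 3.2]{BBP24}, the deck transformation extends to an isometric involution $\Gamma$ of the proper geodesic space $\hat X$, and the projection extends to a surjection $\pi:\hat X\to X$ with
\begin{equation}\label{eq:quot}
\dd(\pi a,\pi b)=\min\{\hat\dd(a,b),\hat\dd(a,\Gamma b)\},\qquad \pi_*\HH^3=2\HH^3.
\end{equation}
Moreover, $\hat X\setminus\hat A$ has Hausdorff dimension at most $1$, and $\diam\hat X\le2\diam X$.

We write $\hat U:=\pi^{-1}(U)$ for $U\subseteq X$. The \emph{branch set} $F\subseteq X\setminus A$ is the closed set of points with only one preimage, and $F'\subseteq F$ is the set of its accumulation points. By \eqref{eq:quot}, $\pi$ is a local isometry on $\hat X\setminus\hat F$. A function $f$ on $\hat U$ is \emph{even} if $f\circ\Gamma=f$ and \emph{odd} if $f\circ\Gamma=-f$. We regard even functions as functions on $U$.

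An \emph{orientation} of an open set $U$ is a continuous odd function $\hat U\to\{\pm1\}$, and $U$ is \emph{orientable} if it has one. In that case $U\cap F=\emptyset$. If the manifold $A\cap U$ is orientable, then so is $U$. Indeed, when $B_{2s}(a)\subseteq\hat U$, any two points of $\hat A\cap B_s(a)$ are joined by a path in $\hat A\cap\hat U$. So a locally constant function on $\hat A\cap\hat U$ extends continuously to $\hat U$.

\subsection{Calculus on the cover}
Minimal weak upper gradients on an open set depend only on that open set \cite{AGS14}, and $\hat F$ is closed and null. Hence $(\hat X,\hat\dd,\HH^3)$ is infinitesimally Hilbertian, and so compactly supported Lipschitz functions are dense in $W^{1,2}(\hat X)$. As on $X$, a Sobolev function with $|\nabla f|\le L$ on an open subset of $\hat X\setminus\hat F$ has a locally $L$-Lipschitz representative.

Let $\Omega$ be open in $X$ or in $\hat X$, and put $\WW(\Omega):=W^{1,2}_\loc(\Omega)\cap L^\infty_\loc(\Omega)$. For $w\in\WW(\Omega)$ and $G\in L^1_\loc(\Omega)$, the inequality $\Delta w\ge G$ means that $-\int\langle\nabla w,\nabla\varphi\rangle\ge\int G\varphi$ for all nonnegative $\varphi\in\WW(\Omega)$ with compact support. We call $w$ \emph{subharmonic} if $w\in\WW(\Omega)$ and $\Delta w\ge0$. This is a local property, and it passes to $(w-\Lambda)^+$ for any constant $\Lambda$. Nonnegative subharmonic functions satisfy the Caccioppoli inequality
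\begin{equation}\label{eq:cacc}
\int\zeta^2|\nabla w|^2\le4\int w^2|\nabla\zeta|^2\qquad\text{for }\zeta\in\Lip_c(\Omega).
\end{equation}

Balls of radius $r\le1$ in $X$ or $\hat X$ have volume at most $Cr^3$. So, for any point $p$ and small $r$,
\begin{equation}\label{eq:eta}
\eta_r:=\min\{1,(\dd(p,\cdot)/r-1)^+\}\quad\text{satisfies}\quad\|\nabla\eta_r\|_{L^2}\le Cr^{1/2}.
\end{equation}
Consequently $\eta_r\varphi\to\varphi$ in $W^{1,2}$ as $r\to0$, for every bounded $\varphi\in W^{1,2}$.

If $\Omega\subseteq\hat X\setminus\hat F$ and $f,\Delta f\in\WW(\Omega)$, then $|\nabla f|^2\in\WW(\Omega)$, and $f$ has a Hessian $H\in L^2_\loc$, which is almost everywhere a symmetric $3\times3$ matrix. It satisfies $\operatorname{tr}H=\Delta f$, $\nabla|\nabla f|^2=2H\nabla f$, and
\begin{equation}\label{eq:boch}
\tfrac12\Delta|\nabla f|^2\ge|H|^2+\langle\nabla f,\nabla\Delta f\rangle-2|\nabla f|^2.
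\end{equation}
These assertions are local, so they can be checked on $X$. There $f$ is locally Lipschitz \cite{J14}, its product with a good cutoff \cite[Lemma 3.1]{MN19} is a test function, and \cite[Section 3.3]{G18} and \cite[Proposition 3.2]{Ha18} apply.

On balls of radius at most $1$ in $X$, we have volume doubling and the $L^2$ Poincar\'e inequality, with absolute constants \cite{R12}. Put $r_X:=\min\{1,\diam X\}$. On balls of radius $r\le r_X/10$ in $X$, they imply the Poincar\'e inequality for compactly supported functions, and the mean value inequality $\sup_{B_{r/2}}w\le C\fint_{B_r}w$ for nonnegative subharmonic $w$ \cite[Chapters 5 and 8]{BB11}. We never use these inequalities on $\hat X$.

Finally, we recall the Bakry--\'Emery characterization of the $\RCD$ condition.

\begin{Thm}\label{thm:BE} (\cite{AGS15,EKS15}, together with \cite{CM21,L24}).
An infinitesimally Hilbertian metric measure space is $\RCD(-2,3)$ if the following hold:
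\begin{enumerate}
\item the balls of radius $r$ about some point have measure at most $ce^{cr^2}$, for some $c$;
\item every $f\in W^{1,2}$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative;
\item for all $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$, and all nonnegative $\varphi\in D(\Delta)$ with $\varphi,\Delta\varphi\in L^\infty$,
\begin{equation}\label{eq:BE}
\frac12\int|\nabla f|^2\Delta\varphi\ge\int\varphi\Big(\frac{(\Delta f)^2}{3}+\langle\nabla f,\nabla\Delta f\rangle-2|\nabla f|^2\Big).
\end{equation}
\end{enumerate}
\end{Thm}

\section{Main lemma}\label{sec:main}

In this section we bound gradients at isolated branch points. We then deduce that $\hat X$ is a space whenever $F$ is locally finite.

\begin{Lem}\label{lem:main} (Main lemma).
Let $\Omega\subseteq\hat X$ be an open set containing no accumulation point of $\hat F$, and let $u\in\WW(\Omega)$ solve $\Delta u=2u$. Then
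\[
g:=|\nabla u|^2\qquad\text{and}\qquad w:=(1+g)^{1/3}+u^2
\]
are subharmonic in $\Omega$, and in particular locally bounded. If $\Omega=\hat U$ and $u$ is odd, they are also subharmonic as functions on $U$.
\end{Lem}

The proof uses the following version of a classical removability statement.

\begin{Lem}\label{lem:rem}
Let $Y$ be $X$ or $\hat X$, let $p$ belong to $F$ or $\hat F$ accordingly, and let $\Omega\subseteq Y$ be an open neighborhood of $p$. If $w\in L^3_\loc(\Omega)$ is nonnegative and subharmonic in $\Omega\setminus\{p\}$, then it is subharmonic in $\Omega$.
\end{Lem}

\begin{proof}
Take $\rho$ with $\bar B_{2\rho}(p)\subsetneq\Omega$, and let $\Lambda$ bound $w$ on $B_{2\rho}(p)\setminus B_\rho(p)$. Let $\psi:=(w-\Lambda)^+$ on $B_{2\rho}(p)$, extended by zero. Then $\psi$ is subharmonic in $Y\setminus\{p\}$. By \eqref{eq:cacc} and H\"older's inequality,
\[
\|\nabla\psi\|_{L^2(B_{2r}(p)\setminus B_r(p))}\le Cr^{-1}\|\psi\|_{L^2(B_{3r}(p))}\le Cr^{-1/2}\|\psi\|_{L^3(B_{3r}(p))}.
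\]
Testing $\Delta\psi\ge0$ with $\eta_r\psi/(1+\psi)$ and using \eqref{eq:eta}, we get
\[
\int\eta_r\frac{|\nabla\psi|^2}{(1+\psi)^2}\le\int|\nabla\psi||\nabla\eta_r|\le C\|\psi\|_{L^3(B_{3r}(p))}\to0\qquad\text{as }r\to0.
\]
So $\psi$ is constant on the connected set $A$ or $\hat A$, which has full measure. Hence $\psi=0$, and $w$ is bounded near $p$.

Now apply \eqref{eq:cacc} to $w$ with $\zeta\eta_r$, for a fixed $\zeta\in\Lip_c(\Omega)$. By \eqref{eq:eta}, $|\nabla w|$ is square integrable near $p$, and $\eta_rw\to w$ in $W^{1,2}_\loc(\Omega)$. The inequality $\Delta w\ge0$, tested with $\eta_r\varphi$, passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We first work in $\Omega\setminus\hat F$. Let $H:=\Hess u$. Since $\Delta u=2u$, inequality \eqref{eq:boch} reads $\Delta g\ge2|H|^2$, so $g$ is subharmonic. Let $\mu$ be an eigenvalue of $H$ of largest modulus. Then $|\nabla g|^2\le4\mu^2g$. The other two eigenvalues have sum $2u-\mu$, so
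\[
|H|^2-\tfrac43\mu^2\ge\tfrac12(2u-\mu)^2-\tfrac13\mu^2=\tfrac16(\mu-6u)^2-4u^2\ge-4u^2.
\]
By the chain rule,
\begin{align*}
\Delta(1+g)^{1/3}&\ge\tfrac23(1+g)^{-2/3}|H|^2-\tfrac29(1+g)^{-5/3}|\nabla g|^2\\
&\ge\tfrac23(1+g)^{-2/3}\big(|H|^2-\tfrac43\mu^2\big)\ge-\tfrac83u^2.
\end{align*}
As $\Delta u^2=2g+4u^2$, the function $w$ is subharmonic in $\Omega\setminus\hat F$.

Since $g\in L^1_\loc(\Omega)$, we have $w\in L^3_\loc(\Omega)$, and Lemma~\ref{lem:rem} shows that $w$ is subharmonic in $\Omega$. Then $g\le w^3$ is locally bounded, so Lemma~\ref{lem:rem} applies to $g$ as well. If $u$ is odd, then $g$ and $w$ are even. They are subharmonic in $U\setminus F$, because $\pi$ is a local isometry there, and we apply Lemma~\ref{lem:rem} on $X$ in the same way.
\end{proof}

\begin{Pro}\label{pro:rcd}
If $F$ is locally finite, then $(\hat X,\hat\dd,\HH^3)$ is an orientable space.
\end{Pro}

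\begin{proof}
We check the hypotheses of Theorem~\ref{thm:BE}. The volume bound follows from \eqref{eq:quot}. A function with $|\nabla f|\le1$ is locally $1$-Lipschitz on the dense length space $\hat A$, hence $1$-Lipschitz.

Let $\chi_R$ be a $(1/R)$-Lipschitz cutoff, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, for some fixed center. Multiplying by $\chi_R$ and by finitely many cutoffs \eqref{eq:eta}, we approximate any bounded $\varphi\in W^{1,2}(\hat X)$ in $W^{1,2}$ by functions with compact support in $\hat X\setminus\hat F$. These functions are uniformly bounded, and nonnegative if $\varphi$ is. In particular, $\Lip_c(\hat X\setminus\hat F)$ is dense in $W^{1,2}(\hat X)$.

The functions $f$ in \eqref{eq:BE} have the form $f=(2-\Delta)^{-1}k$ with $k\in W^{1,2}$. Both $f$ and $\Delta f=2f-k$ depend continuously on $k$ in $W^{1,2}$. So it suffices to prove \eqref{eq:BE} when $k\in\Lip_c(\hat X\setminus\hat F)$. Then $f$ is bounded, by the Markov property of the resolvent. Let $S$ be the support of $k$, and put $g:=|\nabla f|^2$ and $w:=(1+g)^{1/3}+f^2$. These functions belong to $\WW(\hat X\setminus\hat F)$, and they are subharmonic in $\hat X\setminus S$ by Lemma~\ref{lem:main}. Hence they belong to $\WW(\hat X)$.

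We claim that $g\in W^{1,2}(\hat X)$. Let $\Lambda\ge1+\|f\|_{L^\infty}^2$ bound $w$ near $S$. Then $(w-\Lambda)^+$ is subharmonic on all of $\hat X$, and it is at most $(1+g)^{1/3}-1\le|\nabla f|\in L^2$. By \eqref{eq:cacc} with $\zeta=\chi_R$ and $R\to\infty$, it is constant. So $g$ is bounded and integrable, hence in $L^2$. The claim follows by applying \eqref{eq:cacc} to $g$ with $\zeta=\chi_R(1-\chi_{R_0})$, where $S\subset B_{R_0}$, and letting $R\to\infty$.

Since $|H|^2\ge(\operatorname{tr}H)^2/3$, inequality \eqref{eq:boch} gives
\[
-\frac12\int\langle\nabla g,\nabla\varphi\rangle\ge\int\varphi\Big(\frac{(\Delta f)^2}{3}+\langle\nabla f,\nabla\Delta f\rangle-2g\Big)
\]
for bounded nonnegative $\varphi\in W^{1,2}$ with compact support in $\hat X\setminus\hat F$. The expression in parentheses is integrable and $g\in W^{1,2}$, so the approximation above removes the restriction on the support. This proves \eqref{eq:BE}.

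Thus $\hat X$ is a non-collapsed $\RCD(-2,3)$ space. Its boundary is contained in the countable set $\hat F$. A nonempty boundary has positive $\HH^2$-measure \cite[Theorem 1.2]{BNS22}, so the boundary is empty. Finally, $\hat X$ is orientable because $\hat A$ is.
\end{proof}

\section{Orbifold structure}

The main task of this section is to show that $F'=\emptyset$. We do so with a quantitative notion of orientability.

\subsection{Almost orientations}
All balls in this subsection lie in $X$ and have radius at most $1$. For a function $f$ on $\hat B$, write $\|f\|_B:=(\fint_{\hat B}f^2)^{1/2}$.

\begin{Def}
A \emph{$\delta$-orientation} of $B=B_r(x)$ is a locally Lipschitz odd function $\phi:\hat B\to[-1,1]$ with
\[
\big\|1-|\phi|\big\|_B+r\|\nabla\phi\|_B\le\delta.
\]
If one exists, $B$ is \emph{$\delta$-orientable}.
\end{Def}

An orientation is a $\delta$-orientation for every $\delta$. By doubling, a $\delta$-orientation of $B_r(x)$ restricts to a $C\delta$-orientation of any ball contained in $B_r(x)$ of radius between $r/5$ and $r$. The next two lemmas hold for every sufficiently small $\delta_0>0$, and we fix one such absolute constant.

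\begin{Lem}\label{lem:eps} ($\veps$-regularity).
Let $r\le\delta_0r_X$. If $B=B_r(x)$ is $\delta_0$-orientable and $B\cap F'=\emptyset$, then $B_{r/4}(x)$ is orientable.
\end{Lem}

\begin{proof}
Let $\phi$ be a $\delta_0$-orientation of $B$, and let $u$ minimize $\int_{\hat B}(|\nabla u|^2+2u^2)$ in $\phi+W_0^{1,2}(\hat B)$. Then $\Delta u=2u$. The minimizer is unique, so it is odd and, by truncation, $|u|\le1$. Comparison with $\phi$ gives
\[
r^2\|\nabla u\|_B^2\le\delta_0^2+2r^2\le3\delta_0^2.
\]
The function $u-\phi$ is a $W^{1,2}$-limit of odd functions in $\Lip_c(\hat B)$, whose absolute values belong to $\Lip_c(B)$. The Poincar\'e inequality on $X$ therefore gives $\|u-\phi\|_B\le Cr\|\nabla(u-\phi)\|_B\le C\delta_0$. Hence $\|1-|u|\|_B\le C\delta_0$.

By Lemma~\ref{lem:main}, $|\nabla u|^2$ is subharmonic in $B$. By the mean value inequality, $|\nabla u|\le C\delta_0/r$ on $B_{r/2}(x)$. By (F5), any two points of $A\cap B_{r/4}(x)$ are joined in $A\cap B_{r/2}(x)$ by a path of length less than $r/2$. So $|u|$ has oscillation at most $C\delta_0$ on $A\cap B_{r/4}(x)$, and therefore $|u|\ge1-C\delta_0>0$ there. The sign of $u$ orients $A\cap B_{r/4}(x)$.
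\end{proof}

\begin{Lem}\label{lem:glue} (Matching signs across scales).
Let $R\le1$, and suppose that $B_r(y)$ is $\delta_0$-orientable for all $y\in B_{R/2}(q)$ and $r\le R$. Then $B_{R/2}(q)$ is orientable.
\end{Lem}

\begin{proof}
Let $\phi,\psi$ be $\delta$-orientations of a ball $B$ of radius $r$. Their product is a function on $B$, with $r\|\nabla(\phi\psi)\|_B\le2\delta$ and $\|1-|\phi\psi|\|_B\le2\delta$. By the Poincar\'e inequality, $\phi\psi$ is $C\delta$-close in $\|\cdot\|_B$ to $1$ or to $-1$. Since $|s\mp t|\le1\mp st$ for $s,t\in[-1,1]$, one of $\|\phi-\psi\|_B$ and $\|\phi+\psi\|_B$ is at most $C\delta$. For small $\delta$ the other one exceeds $1$. We say that $\phi$ and $\psi$ \emph{agree} on $B$ if the small one is $\|\phi-\psi\|_B$. Because of this gap, for small $\delta$ agreement is transitive and passes to balls of half the radius contained in $B$. We use this with $\delta=C\delta_0$. Note also that two orientations that agree on a ball coincide there, as balls are connected.

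Let $r_k:=2^{-k}R$, and fix a $\delta_0$-orientation $\phi$ of $B_R(q)$. For $y\in B_{R/2}(q)$ put $\phi_0^y:=\phi$. For $k\ge1$ choose a $\delta_0$-orientation $\phi_k^y$ of $B_{r_k}(y)$, taking an orientation whenever there is one. Choose its sign so that it agrees with $\phi_{k-1}^y$ on $B_{r_k}(y)$.

We claim that $\phi_k^y$ and $\phi_k^z$ agree on $B_{r_{k+1}}(y)$ if $\dd(y,z)<r_{k+1}$. This is trivial for $k=0$. For $k\ge1$, the ball $B_{r_{k+1}}(y)$ lies in both $B_{r_k}(y)$ and $B_{r_k}(z)$. By construction and by the inductive hypothesis, consecutive terms of
\[
\phi_k^y,\quad\phi_{k-1}^y,\quad\phi_{k-1}^z,\quad\phi_k^z
\]
agree on it, and the claim follows.

Given $y\in A\cap B_{R/2}(q)$, take $k\ge1$ so large that $B_{2r_k}(y)$ is orientable and contained in $B_{R/2}(q)$. Let $z\in B_{r_{k+1}}(y)$, and let $a$ be a lift of $z$. Then $\phi_k^y$ and all $\phi_j^z$ with $j\ge k$ are orientations, so $\phi_j^z(a)=\phi_k^z(a)=\phi_k^y(a)$. Hence $a\mapsto\lim_j\phi_j^{\pi a}(a)$ is an orientation of $A\cap B_{R/2}(q)$.
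\end{proof}

The next lemma supplies almost orientations. Its first step is the usual transfer of an orientation between nearby regular regions, as in \cite[Section 4]{BBP24}.

\begin{Lem}\label{lem:cone}
For all $v,\delta>0$ there is $\veps>0$, independent of $X$, such that $B_r(x)$ is $\delta$-orientable whenever $r\le1$ and $d_{GH}(X_{x,r},\CC_v^+)<\veps$.
\end{Lem}

\begin{proof}
By scaling and compactness, it suffices to consider non-orientable spaces $(X_i,x_i)$ converging to some $(Y,o)\in\CC_v^+$, and to show that $B_1(x_i)$ is $\delta$-orientable for large $i$. We realize the convergence in a common proper metric space. Let $\lambda$ be a small absolute constant and let $\kappa$ be given by (F4). By (F3), there is a nonempty finite union $Z\subset Y$ of rays from $o$ outside which $\theta>1-\kappa$. Let $\dd_Z$ be the distance from $Z$ in the ambient space, and fix $a\in(0,1/2)$.

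\emph{Step 1: for large $i$, the set $\bar B_1(x_i)\cap\{\dd_Z\ge a^2\}$ has an orientable neighborhood $N_i$ in $X_i$.}
The set $Q:=\bar B_1(o)\cap\{\dd_Z\ge a^2\}\subset Y$ is compact, so there is $r<\kappa$ with $V(\cdot,100r)>1-\kappa$ on $Q$. Cover $Q$ by finitely many balls $B_r(y^\alpha)$ with $y^\alpha\in Q$, take points $y_i^\alpha\to y^\alpha$, and let $N_i:=\bigcup_\alpha B_{2r}(y_i^\alpha)$. For large $i$, this contains the given set, and (F1) and (F4) provide charts $\Phi^\alpha$ at $y^\alpha$ and $\Phi_i^\alpha$ at $y_i^\alpha$.

As $Y\cong\R^3$, we may assume that all $\Phi^\alpha$ preserve a fixed orientation. An almost isometry from a Euclidean ball into $\R^3$ is close to an isometry. So, if $\lambda$ is small and $i$ is large, we may compose each $\Phi_i^\alpha$ with a Euclidean isometry to arrange that
\[
|\Phi_i^\alpha(x')-\Phi^\alpha(x)|<r/10\quad\text{for }x\in B_{18r}(y^\alpha),\ x'\in X_i,\ \dd(x,x')<\lambda r.
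\]
Suppose that $B_{2r}(y_i^\alpha)$ meets $B_{2r}(y_i^\beta)$. Then $T:=\Phi^\beta\circ(\Phi^\alpha)^{-1}$ and $T_i:=\Phi_i^\beta\circ(\Phi_i^\alpha)^{-1}$ are defined on $\bar B_{10r}(0)$, where $|T-T_i|<r$. On the boundary of this ball $|T-T(0)|>9r$, so $T-T(0)$ and $T_i-T_i(0)$ have the same degree at $0$. Hence $T_i$ preserves orientation, and the charts $\Phi_i^\alpha$ orient $N_i$.

\emph{Step 2: cutting off near $Z$.}
Let $\chi(t)$ be $0$ for $t\le a^2$, $1$ for $t\ge a$, and $\log(t/a^2)/\log(1/a)$ in between. Its slope is at most $b(t):=\mathbf 1_{[a^2,a]}(t)/(t\log(1/a))$. Let $\omega_i$ be an orientation of $N_i$. Then $\phi_i:=(\chi\circ\dd_Z\circ\pi)\,\omega_i$, extended by zero, is odd and locally Lipschitz on the preimage of $B_1(x_i)$. Since the measures converge weakly and $b$ is bounded and upper semicontinuous,
\[
\limsup_{i\to\infty}\int_{B_1(x_i)}\big((1-|\phi_i|)^2+|\nabla\phi_i|^2\big)\le\int_{\bar B_2(o)}\big((1-\chi)^2+b^2\big)\circ\dd_Z.
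\]
The set $\bar B_2(o)\cap\{\dd_Z\le t\}$ is covered by $O(1/t)$ balls of radius $2t$, so its volume is $O(t^2)$. Summing over dyadic values of $t$, we see that the right-hand side is $O(1/\log(1/a))$. The volumes of the balls $B_1(x_i)$ are bounded below, so it suffices to take $a$ small.
\end{proof}

\subsection{Local finiteness of the branch set}

\begin{Pro}\label{pro:fin}
The set $F$ is locally finite.
\end{Pro}

\begin{proof}
Suppose that $F'\ne\emptyset$, and put $\Theta:=\sup_{F'}\theta$ and $v:=\Theta/2$. Choose $\delta\le\delta_0$ so that every ball of radius $r$ contained in a $\delta$-orientable ball of radius $5r\le1$ is $\delta_0$-orientable. Let $\veps$ be given by Lemma~\ref{lem:cone}. We may assume that $2\veps$ is less than the distance between $\CC_v^+$ and $\CC_v^-$.

\emph{Step 1: there are an open set $U$ meeting $F'$ and $\rho_0\in(0,\delta_0r_X]$ such that $\theta\ge v$ on $U$ and}
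\begin{equation}\label{eq:con}
d_{GH}(X_{y,r},\CC_v)<\veps\qquad\text{for all }y\in F'\cap U,\ r\le\rho_0.
\end{equation}
By the definition of $\Theta$, for every $j$ there is $s_j\in(0,1)$ such that the open set $U_j:=\{V(\cdot,s_j)>\Theta-1/j\}$ meets $F'$. For any $y_j\in F'\cap U_j$ and $r_j\le s_j/j$, we have
\[
\Theta-1/j<V(y_j,tr_j)\le\theta(y_j)\le\Theta\qquad\text{for }0<t\le j.
\]
By (F1) and (F2), $d_{GH}(X_{y_j,r_j},\CC_v)\to0$. So we can take $U=U_j$ and $\rho_0=s_j/j$ for a large $j$.

\emph{Step 2: there are $q\in F'\cap U$ and $\rho\le\rho_0$ with $d_{GH}(X_{q,\rho},\CC_v^+)<\veps$.}
Take $p\in F'\cap U$ and $q_i\in F\setminus\{p\}$ with $q_i\to p$. Along a subsequence, $X_{q_i,\dd(p,q_i)}$ converges to a tangent cone at $p$, pointed at a point $z$ at distance $1$ from the vertex. By (F3), the tangent cone $T$ at $z$ lies in $\CC_v^+$. A diagonal argument gives $\rho_i\to0$ with $X_{q_i,\rho_i}\to T$.

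As $T$ is a cone, $X_{q_i,\tau\rho_i}\to T$ for each fixed $\tau>0$. So $B_{\tau\rho_i}(q_i)$ is $\delta_0$-orientable for large $i$. Since $q_i\in F$, Lemma~\ref{lem:eps} forces this ball to meet $F'$. Hence there are $q_i'\in F'$ with $\dd(q_i,q_i')=o(\rho_i)$, and $X_{q_i',\rho_i}\to T$. We take $q=q_i'$ and $\rho=\rho_i$ for a large $i$.

\emph{Step 3: $q$ has an orientable neighborhood.}
Choose $R\le\rho/5$ so that $B_R(q)\subseteq U$ and $d_{GH}(X_{y,\rho},\CC_v^+)<\veps$ for all $y\in B_R(q)$. Let $y'\in F'\cap B_R(q)$. By \eqref{eq:con}, the continuous path $(0,\rho]\ni r\mapsto X_{y',r}$ lies in the union of the disjoint $\veps$-neighborhoods of $\CC_v^+$ and $\CC_v^-$. It ends in the first, so it stays there. Thus $B_r(y')$ is $\delta$-orientable for all $r\le\rho$.

Now let $y\in B_{R/2}(q)$, let $y'$ be a nearest point of $F'$, and put $s:=\dd(y,y')$. Then $s<R/2$ and $y'\in B_R(q)$. For positive $r$ with $s/4\le r\le R$, the ball $B_r(y)$ lies in $B_{5r}(y')$, so it is $\delta_0$-orientable. If $s>0$, this applies to $B_s(y)$, which misses $F'$, so $B_{s/4}(y)$ is orientable by Lemma~\ref{lem:eps}. In either case, $B_r(y)$ is $\delta_0$-orientable for every $r\le R$. By Lemma~\ref{lem:glue}, $B_{R/2}(q)$ is orientable. This contradicts $q\in F$.
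\end{proof}

\subsection{Involutions with isolated fixed points}
What remains is classical topology, in the spirit of \cite{HS59,L63}. Besides the triangulation, Schoenflies and annulus theorems in dimension three, we use the following results.
\begin{enumerate}[label=(T\arabic*)]
\item Let $N$ be a connected triangulated $3$-manifold and $G$ a proper $\pi_1(N)$-invariant subgroup of $\pi_2(N)$. Then some class outside $G$ is represented by a covering map from $\Sp^2$ onto a two-sided PL sphere or projective plane in $N$ \cite{E61}, \cite[Theorem 4.12]{He76}.
\item The quotient of $\Sp^2\times[0,1]$ by a free involution preserving each boundary component is homeomorphic to $\RP^2\times[0,1]$ \cite{L63,R76}.
\item The fixed set of an involution of a closed ball is nonempty and connected, by Smith theory \cite[Chapter III]{B72}.
\end{enumerate}

Let $\sigma$ be a continuous involution of a topological $3$-manifold $M$. An \emph{invariant ball} is a $\sigma$-invariant closed $3$-ball in $M$ whose boundary is locally flat and contains no fixed point.

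\begin{Lem}\label{lem:inv}
Suppose that the fixed points of $\sigma$ are isolated.
\begin{enumerate}
\item Every fixed point has arbitrarily small neighborhoods that are invariant balls.
\item If $D$ is an invariant ball, then $D/\sigma$ is homeomorphic, relative to $\partial D/\sigma$, to the compact cone over $\partial D/\sigma\cong\RP^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $p$ be a fixed point and $E\cong\R^3$ a small neighborhood containing no other fixed point. Take an open neighborhood $E'\cong\R^3$ of $p$ in $E\cap\sigma E$, and a connected invariant open neighborhood $W\subseteq E'$ of $p$. Triangulate $N:=(W\setminus\{p\})/\sigma$, and let $G$ be the kernel of the natural map
\[
\pi_2(N)=\pi_2(W\setminus\{p\})\to H_2(E'\setminus\{p\})\cong\mathbb Z.
\]
A small sphere about $p$ shows that $G$ is proper. By excision, the inclusions of $E'\setminus\{p\}$ in $E\setminus\{p\}$ and in $\sigma E\setminus\{p\}$ are isomorphisms on $H_2$. So $\sigma$ preserves the kernel of $H_2(W\setminus\{p\})\to H_2(E'\setminus\{p\})$, and $G$ is $\pi_1(N)$-invariant.

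We lift the map given by (T1). Since $\RP^2$ does not embed in $\R^3$, we obtain a locally flat sphere $S\subset W\setminus\{p\}$, nontrivial in $H_2(E'\setminus\{p\})$, with $\sigma S=S$ or $\sigma S\cap S=\emptyset$. It bounds a ball $D\subset E'$. Both $D$ and $\sigma D$ lie in $E$ and contain $p$ in their interior. If their boundaries were disjoint, one would be strictly contained in the other, which is impossible because $\sigma^2=\id$. Hence $\sigma S=S$ and $\sigma D=D$.

(2) By (T3), $D$ contains exactly one fixed point $p$. By (1), there are invariant balls $D=D_0,D_1,\dots$ shrinking to $p$, each in the interior of the previous one. Each shell $D_j\setminus\operatorname{int}D_{j+1}$ is homeomorphic to $\Sp^2\times[0,1]$, so its quotient is $\RP^2\times[0,1]$ by (T2). Stacking these products identifies $(D\setminus\{p\})/\sigma$ with $(\partial D/\sigma)\times[0,\infty)$. Now take one-point compactifications.
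\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is orientable, the theorem is \eqref{eq:or}. Otherwise, $F$ is locally finite by Proposition~\ref{pro:fin}, and $\hat X$ is an orientable space by Proposition~\ref{pro:rcd}. By \eqref{eq:or}, $\hat X$ is a manifold, and none of its tangent cones has cross-section $\RP^2$. Since $\pi$ is a local isometry outside $\hat F$, the set $X\setminus F$ is a manifold and $\PP\subseteq F$.

Conversely, if $x\notin\PP$, then small balls about $x$ are $\delta_0$-orientable by Lemma~\ref{lem:cone}. As $F'=\emptyset$, Lemma~\ref{lem:eps} gives $x\notin F$. So $\PP=F$, which proves (1) and (2). Assertion (3) follows from Lemma~\ref{lem:inv} applied to $(\hat X,\Gamma)$.
\end{proof}

\section{Topological stability}\label{sec:stab}

We apply Theorem~\ref{thm:BPS}\,(2) to the double covers and then match their involutions. For this we use the theorem of Edwards and Kirby \cite[Theorem 5.1]{EK71} in the following form.
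\begin{enumerate}[label=(T\arabic*),start=4]
\item Let $M$ be a closed manifold, let $N,U\subseteq M$ be open, and let $Q\subset N$ and $Q'\subset U$ be compact. Let $\tau_i\to\id$ be homeomorphisms of $M$ that are the identity on $N$. Then, for large $i$, there are homeomorphisms $h_i\to\id$ that equal $\tau_i$ on $Q'$ and are the identity on $Q$ and outside $U$.
\end{enumerate}
Here and below, convergence of maps is uniform. The next lemma is a local form of the rigidity of free actions; compare \cite{E76}.

\begin{Lem}\label{lem:conj}
Let $\sigma_i\to\sigma$ be involutions of a closed manifold $M$, and let $L$ be a compact set containing no fixed point of $\sigma$. For large $i$ there are homeomorphisms $h_i\to\id$ with $h_i^{-1}\sigma_ih_i=\sigma$ on $L$.
\end{Lem}

\begin{proof}
Cover $L$ by compact sets $L_1,\dots,L_m$ having open neighborhoods $U_j$ with $U_j\cap\sigma U_j=\emptyset$. Suppose inductively that, after conjugation, $\sigma_i=\sigma$ on an open neighborhood $N$ of $L_1\cup\dots\cup L_{j-1}$ that does not depend on $i$. Then $\tau_i:=\sigma_i\sigma$ tends to the identity and is the identity on $N\cup\sigma N$.

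Choose compact neighborhoods $Q\subset N$ of $L_1\cup\dots\cup L_{j-1}$ and $Q'\subset U_j$ of $L_j$. By (T4), there are $h_i\to\id$ that equal $\tau_i$ on $Q'$ and are the identity on $Q\cup\sigma Q$ and outside $U_j$. For $x\in Q\cup Q'$ we get $\sigma_ih_ix=\sigma x=h_i\sigma x$. This completes the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By (F1), a sequence of pairs violating the theorem would subconverge to a common limit, with which we can compare both members of each pair. So it suffices to prove the following. If $X_i,X$ are compact spaces, $f_i:X_i\to X$ are $\veps_i$-GH isometries with $\veps_i\to0$, and $\delta>0$, then infinitely many $f_i$ are $\delta$-close to homeomorphisms.

If infinitely many $X_i$ are orientable, then so is $X$, and we conclude by \eqref{eq:or} and Theorem~\ref{thm:BPS}\,(2). So assume that no $X_i$ is orientable. The covers $\hat X_i$ are orientable spaces by Propositions~\ref{pro:fin} and \ref{pro:rcd}. They subconverge to a compact orientable space $M$. By \eqref{eq:or} and Theorem~\ref{thm:BPS}\,(2), there are homeomorphisms $H_i:M\to\hat X_i$ that change distances by $o(1)$. Put $\sigma_i:=H_i^{-1}\Gamma_iH_i$ and $P_i:=\pi_iH_i$, so that $P_i$ identifies $M/\sigma_i$ with $X_i$. By the Arzel\`a--Ascoli argument, we may assume that $\sigma_i\to\sigma$ and $f_iP_i\to P$. Here $\sigma$ is an isometric involution, and by \eqref{eq:quot} the $1$-Lipschitz map $P$ identifies $M/\sigma$ with $X$.

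We claim that $\sigma$ has finitely many fixed points. Let $a\in M$ with $P(a)\notin\PP$. The tangent cones at $P(a)$ have spherical cross-section. So, by Lemmas~\ref{lem:cone} and \ref{lem:eps} applied to $X_i$, there is $r>0$ such that $B_r(P_i(a))$ is orientable for all large $i$. The two lifts of $P_i(a)$ are then at distance at least $r$, and hence $\sigma a\ne a$. Since $\PP$ is finite, the claim follows.

By Lemma~\ref{lem:inv}\,(1), we can surround the fixed points of $\sigma$ by disjoint invariant balls $D_k$ of diameter less than $\delta/2$. Let $L:=M\setminus\bigcup_k\operatorname{int}D_k$. Replacing $H_i$ by $H_ih_i$, with $h_i$ as in Lemma~\ref{lem:conj}, we may assume that $\sigma_i=\sigma$ on $L$. Then $\sigma_i$ preserves $L$ and each $\partial D_k$, so each $D_k$ is an invariant ball for $\sigma_i$ as well. Both involutions have isolated fixed points. By Lemma~\ref{lem:inv}\,(2), the identity of $L/\sigma_i=L/\sigma$ extends to a homeomorphism $G_i:X_i\to X$ that carries $P_i(D_k)$ onto $P(D_k)$. Thus $G_iP_i$ is $\delta/2$-close to $P$. Since $f_iP_i\to P$, the map $G_i$ is $\delta$-close to $f_i$ for large $i$.
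\end{proof}

\end{document}
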